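\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Coulomb-Type Decay of Verblunsky Coefficients]{Coulomb-Type Decay of Verblunsky
Coefficients: A Short Proof of Damanik's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Damanik's theorem that a measure on the unit circle
whose Verblunsky coefficients satisfy $\sum_{n \le N} (n+1)|\alpha_n|^2 = O(\log N)$ has
no singular continuous part.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

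Consider a probability measure $d\mu$ with infinite support on the boundary of the unit
disk $\D$. Denote its monic orthogonal polynomials by $\Phi_n$, and put
$\Phi_n^*(z) = z^n \overline{\Phi_n(1/\overline{z})}$. The Szeg\H{o} recursion and its
reversed form read
\begin{equation}\label{rec}
\Phi_{n+1} = z \Phi_n - \overline{\alpha}_n \Phi_n^*, \qquad
\Phi_{n+1}^* = \Phi_n^* - \alpha_n z \Phi_n,
\end{equation}
where $\Phi_0 = \Phi_0^* = 1$ and the numbers $\alpha_n \in \D$ are the Verblunsky
coefficients of $d\mu$; see \cite[Section~1.5]{simon1}. This is the only result about
orthogonal polynomials that we take for granted. We write
$d\mu_{\rm sing} = d\mu_{\rm sc} + d\mu_{\rm pp}$ for the singular part of $d\mu$, split
into its continuous and pure point pieces.

Golinskii and Ibragimov \cite{gi} proved that $d\mu_{\rm sing}$ vanishes when
$\sum (n+1)|\alpha_n|^2$ converges. Coefficients of size $O(1/n)$ just miss this
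condition, but they do satisfy
\begin{equation}\label{decay}
\sum_{n=0}^N (n+1) |\alpha_n|^2 \le A \log N \quad \text{for all sufficiently large } N
\end{equation}
with some $A \in (0,\infty)$. For this class, Simon \cite{s} obtained
$$
\text{\eqref{decay} with } A < \tfrac14 \quad \Rightarrow \quad d\mu_{\rm sing} = 0,
$$
and he showed that point masses can occur for every $A > \frac14$. Their number is at
most $4A$ \cite[Theorem~10.12.7]{simon2}. His question about the singular continuous part
was settled by Damanik \cite{d}:

\begin{theorem}\label{main}
If \eqref{decay} holds for some finite $A$, then $d\mu_{\rm sc} = 0$.
\end{theorem}

The proof in \cite{d}, which is the only earlier one we know of, adapts Kiselev's work
\cite{k} on Schr\"odinger operators with $O(1/x)$ potentials; Liu \cite{liu} follows the
same route for discrete Schr\"odinger operators. It compares $d\mu$ with its
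Bernstein-Szeg\H{o} approximations on short intervals, shows by a capacity estimate that
$d\mu_{\rm sing}$ is zero-dimensional, counts well-separated resonant points, and ends
with a covering argument over infinitely many scales.

Our purpose is to prove Theorem~\ref{main} without any of these steps. We return to the
method of \cite{gi,s}, in which the smallness of $\Phi_N$ in $L^2(d\mu_{\rm sing})$ is
played against a lower bound for $|\Phi_N|$. The pointwise lower bound that \eqref{decay}
provides is of order $N^{-\sqrt{A}}$, and this suffices only when $A < \frac14$. The new
observation is that one needs to bound only the \emph{geometric mean} of $|\Phi_N|$ with
respect to a fixed measure. If that measure is continuous, the geometric mean is at least
$N^{-o(1)}$, however large $A$ may be.

Section~2 establishes this bound through a version of Wiener's theorem for Pr\"ufer
phases. Section~3 contains a proof of the classical $L^2(d\mu_{\rm sing})$ estimate. In
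Section~4, Jensen's inequality combines the two and gives Theorem~\ref{main}, with Simon's
bound on the number of point masses as a by-product.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pr\"ufer Phases and Geometric Means}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on we assume \eqref{decay}, and all functions are considered on $\partial\D$.
Summing over the blocks $2^j N \le n < 2^{j+1} N$, we find for large $N$ that
\begin{equation}\label{tail}
\sum_{n = N}^\infty |\alpha_n|^2 \le \sum_{j=0}^\infty \frac{A \log (2^{j+1} N)}{2^j N}
= \frac{2A \log (4N)}{N}.
\end{equation}
In particular, $\alpha \in \ell^2$, $\alpha_n \to 0$, and $\sup_n |\alpha_n| < 1$.

On the circle we have $|\Phi_n^*| = |\Phi_n|$. Hence \eqref{rec} gives
$|\Phi_{n+1}| \ge (1 - |\alpha_n|) |\Phi_n|$, and no $\Phi_n$ vanishes there. The Pr\"ufer
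phases $b_n = z \Phi_n / \Phi_n^*$ are therefore continuous functions of modulus one. In
terms of them, \eqref{rec} becomes
$\Phi_{n+1} = z\Phi_n (1 - \overline{\alpha_n b_n})$ and
$\Phi_{n+1}^* = \Phi_n^* (1 - \alpha_n b_n)$, so that
\begin{equation}\label{pruefer}
|\Phi_N| = \prod_{n=0}^{N-1} |1 - \alpha_n b_n|, \qquad
\frac{b_{n+1}}{z b_n} = \frac{1 - \overline{\alpha_n b_n}}{1 - \alpha_n b_n} \to 1
\quad \text{as } n \to \infty.
\end{equation}

For a probability measure $d\nu$ on $\partial\D$, let
$$
p(\nu) = (\nu \times \nu)\big(\{(z,w) : z = w\}\big) = \sum_{z \in \partial\D} \nu(\{z\})^2.
$$
Wiener's theorem states that $p(\nu)$ is the mean square of the moments
$\int z^n \, d\nu$. Its usual proof also works for the phases $b_n$.

\begin{lemma}\label{wiener}
Let $d\nu$ be a probability measure on $\partial\D$ and $c_n = \int b_n \, d\nu$. Then
$$
\lim_{N \to \infty} \frac{1}{\log N} \sum_{n=0}^{N-1} \frac{|c_n|^2}{n+1} = p(\nu).
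$$
\end{lemma}

\noindent\textit{Remark.} The asymptotic orthogonality of Pr\"ufer phases with respect to
the weight $1/n$ goes back to Kiselev, Last, and Simon \cite{kls}. Quantitative forms of
it, also proved by summation by parts, are used in \cite{d,k,liu}; we need no rate and no
uniformity. Integrals of oscillating phases against a measure appear in the dimension
estimates of \cite{dgo,r}.

\begin{proof}
The expression under the limit equals $\iint K_N(z,w) \, d\nu(z) \, d\nu(w)$, where
$$
K_N(z,w) = \frac{1}{\log N} \sum_{n=0}^{N-1} \frac{b_n(z) \overline{b_n(w)}}{n+1}.
$$
We have $|K_N| \le 2$ for $N \ge 3$, and $K_N(z,z) \to 1$. By dominated convergence, it
remains to show that $K_N(z,w) \to 0$ for fixed $z \ne w$. With
$u_n = b_n(z) \overline{b_n(w)}$,
$$
(1 - z \overline{w}) \sum_{n=0}^{N-1} \frac{u_n}{n+1}
= \sum_{n=0}^{N-1} \frac{u_n - u_{n+1}}{n+1}
+ \sum_{n=0}^{N-1} \frac{u_{n+1} - z \overline{w} u_n}{n+1}.
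$$
The first sum on the right equals $u_0 - u_N/N - \sum_{n=1}^{N-1} u_n / (n(n+1))$, so its
modulus is at most $2$. The second is $o(\log N)$, because
$u_{n+1} - z \overline{w} u_n \to 0$ by \eqref{pruefer}. Since $z \overline{w} \ne 1$, we
are done.
\end{proof}

\begin{prop}\label{lower}
For every probability measure $d\nu$ on $\partial\D$,
$$
\liminf_{N \to \infty} \frac{1}{\log N} \int \log |\Phi_N| \, d\nu \ge - \sqrt{A \, p(\nu)}.
$$
\end{prop}

\begin{proof}
We have $\log |1 - \zeta| = - \Re \zeta + O(|\zeta|^2)$ uniformly for
$|\zeta| \le \sup_n |\alpha_n|$. As $\alpha \in \ell^2$, the product formula in
\eqref{pruefer} yields
$$
\int \log |\Phi_N| \, d\nu = - \Re \sum_{n=0}^{N-1} \alpha_n c_n + O(1).
$$
By Cauchy-Schwarz, \eqref{decay}, and Lemma~\ref{wiener},
$$
\Biggl| \sum_{n=0}^{N-1} \alpha_n c_n \Biggr|^2
\le \sum_{n=0}^{N-1} (n+1) |\alpha_n|^2 \cdot \sum_{n=0}^{N-1} \frac{|c_n|^2}{n+1}
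\le A \big( p(\nu) + o(1) \big) (\log N)^2,
$$
and the claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of the Polynomials on the Singular Part}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next estimate is a standard part of Szeg\H{o}'s theory (compare
\cite[Chapter~2]{simon1} and \cite{gi,s}) and uses only $\alpha \in \ell^2$. We prove it
with the orthogonality argument of Helson and Lowdenslager \cite{hl}.

\begin{prop}\label{upper}
For every $N \ge 0$,
$$
\int |\Phi_N|^2 \, d\mu_{\rm sing} \le \sum_{n=N}^\infty |\alpha_n|^2.
$$
\end{prop}

\begin{proof}
We work in $L^2(d\mu)$. The functions $z \Phi_n$ are mutually orthogonal, and
$\|z\Phi_n\| \le 1$ because $\Phi_n$ is an orthogonal projection of $z^n$. By \eqref{rec},
$\Phi_N^* = 1 - \sum_{n<N} \alpha_n z \Phi_n$. Thus $\Phi_N^*$ converges to some
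$F \in L^2(d\mu)$, and
$$
\| \Phi_N^* - F \|^2 \le \sum_{n=N}^\infty |\alpha_n|^2.
$$
Since $|\Phi_N| = |\Phi_N^*|$, it suffices to show that $F = 0$ almost everywhere with
respect to $d\mu_{\rm sing}$.

Fix $k \ge 1$. For $n \ge k$ we have
$\int z^k \overline{\Phi_n^*} \, d\mu = \int \overline{z^{n-k}} \, \Phi_n \, d\mu = 0$,
and so $F \perp z^k$. As $k \ge 1$ was arbitrary, $F \perp z^k \Phi_n^*$ for all $k \ge 1$
and all $n$. Letting $n \to \infty$, we obtain
$$
\int z^k |F|^2 \, d\mu = 0 \quad \text{for all } k \ge 1,
$$
and by conjugation also for $k \le -1$. Hence $|F|^2 \, d\mu$ is a constant multiple of
Lebesgue measure, and its singular part $|F|^2 \, d\mu_{\rm sing}$ is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of the Singular Continuous Part}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

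\begin{proof}[Proof of Theorem~\ref{main}]
Let $d\nu$ be any probability measure with $d\nu \le C \, d\mu_{\rm sing}$ for some
constant $C$. Jensen's inequality, Proposition~\ref{upper}, and \eqref{tail} show that for
large $N$,
$$
\int \log |\Phi_N| \, d\nu \le \frac12 \log \int |\Phi_N|^2 \, d\nu
\le \frac12 \log \frac{2AC \log (4N)}{N} = \Big( - \frac12 + o(1) \Big) \log N.
$$
Comparing this with Proposition~\ref{lower}, we get $\sqrt{A \, p(\nu)} \ge \frac12$, that
is,
\begin{equation}\label{atoms}
\sum_{z \in \partial\D} \nu(\{z\})^2 \ge \frac{1}{4A}.
\end{equation}
If $d\mu_{\rm sc}$ were nonzero, we could take
$d\nu = d\mu_{\rm sc} / \mu_{\rm sc}(\partial\D)$. This measure has no atoms, which
contradicts \eqref{atoms}.
\end{proof}

\noindent\textit{Remark.} If $d\mu$ has point masses at $K$ distinct points, we may
instead let $d\nu$ give weight $1/K$ to each of them. Then \eqref{atoms} says that
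$K \le 4A$. So the single inequality \eqref{atoms} shows that $d\mu_{\rm sing}$ consists of
at most $4A$ point masses, which includes both Theorem~\ref{main} and Simon's bound
\cite[Theorem~10.12.7]{simon2}.

\end{document}
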